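\documentclass{article}
\usepackage{amsmath, amssymb, amsthm, fullpage}

\newcommand{\icl}{\mathrm{icl}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\f}{\mathfrak}
\newcommand{\K}{K_{\overline{\alpha}}}
\newcommand{\T}{S_{\overline{\alpha}}}
\newcommand{\MM}{\mathbb{M}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{Rational Baldwin-Shi hypergraphs: a short route to their countable models, regular types and pseudofiniteness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gunatilleka proved that the countable models of the theory of a Baldwin-Shi hypergraph with rational weights are generic structures, are classified by a dimension, and form an elementary chain of length $\omega+1$. He showed that this dimension is measured by a regular type that is not locally modular, and thereby found such a type in a pseudofinite $\omega$-stable theory. We give a short, self-contained proof of these results for all finite languages and all rational weights in $(0,1)$. The combinatorial input comes from cutting a circle in two ways, the failure of local modularity is witnessed by a single edge, and pseudofiniteness follows from one second moment estimate.
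\end{abstract}

\section{Introduction}

Let $L$ be a non-empty finite set of relation symbols of arity at least $2$, and give each $E\in L$ a rational number $\overline\alpha(E)\in(0,1)$. These numbers define a rank on finite $L$-hypergraphs, in which points count positively and edges negatively. The hypergraphs of hereditarily non-negative rank form a class $\K$ whose generic structure, obtained by Hrushovski's method \cite{Hru}, was studied by Baldwin and Shi \cite{BdSh}. Its theory is denoted by $\T$. In \cite{DG2}, Gunatilleka classified the countable models of $\T$ by a dimension, identified a regular type that measures it, and proved that this type is not locally modular. He concluded that a pseudofinite $\omega$-stable theory can have a non-locally modular regular type, which settles Problem 2.2 of Pillay \cite{Pil1} in the negative.

The proof in \cite{DG2} draws on a good deal of earlier work. It needs quantifier elimination and the existence of essential minimal pairs from \cite{DG1}, as well as weak elimination of imaginaries and the general description of forking. Local modularity is refuted by applying flatness to a six-point configuration, or alternatively by theorems on interpretable groups. Pseudofiniteness is deduced, for one relation symbol, from the zero-one law for irrational weights \cite{BdShelah} and the limit theorem of Brody and Laskowski \cite{BL}. We reach the same conclusions without quoting any of these results. Beyond elementary model theory and probability, we use only textbook properties of forking in stable theories.

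Section \ref{sec:prelim} fixes notation and verifies the standard properties of the rank. In Section \ref{sec:pairs} we construct the essential minimal pairs we need. Lemma \ref{lem:circle} does this for all weights and arities at once, and replaces the templates and number theory of \cite{DG1}. Its closest relative is Kikyo's use of balanced sequences to build minimal extensions of graphs \cite{Kik}.

In Section \ref{sec:models} we classify the countable models (Theorem \ref{thm:models}). We keep Gunatilleka's idea of lowering the rank of a free join: Lemmas \ref{lem:trunc} and \ref{lem:embed} are slightly sharpened forms of Lemmas 3.9 and 4.6 of \cite{DG2}. A single back-and-forth argument then yields completeness, the classification and the elementary embeddings. The axioms, and the use of large minimal extensions to prove them complete, go back to Laskowski \cite{Las} and to Ikeda, Kikyo and Tsuboi \cite{IKT}.

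In Section \ref{sec:regular} we reprove $\omega$-stability, due to \cite{BdSh}, and show that the types of nuggets are regular (Theorem \ref{thm:regular}), measure dimension (Theorem \ref{thm:count}) and are not locally modular (Theorem \ref{thm:nonmod}). The last proof adapts the familiar observation that an edge obstructs one-basedness in structures built by free amalgamation.

In Section \ref{sec:psf} we check the axioms directly in a random hypergraph, for arbitrary $L$. The probabilistic tools are standard. For graphs, edge probabilities within a logarithmic factor of a rational power, such as ours, were studied by \L uczak and Spencer \cite{LS}.

\section{Preliminaries}\label{sec:prelim}

In all structures, each $E\in L$ is symmetric and holds only of tuples without repetitions. An \emph{$E$-edge} is a set on which $E$ holds; edges for different symbols count as different. We identify subsets with induced substructures and write $XY$ for $X\cup Y$.

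\subsection{Rank and strong substructures}

Let $c$ be the least common denominator of the $\overline\alpha(E)$. The \emph{weight} of an $E$-edge is the integer $w_E=c\,\overline\alpha(E)$. Thus $0<w_E<c$, and the greatest common divisor of $c$ and all the $w_E$ is $1$.

\begin{defn}
The \emph{rank} of a finite structure $X$ is
\[\delta(X)=c|X|-(\text{total weight of the edges of }X).\]
The class $\K$ consists of the finite structures, including $\emptyset$, with no subset of negative rank. A finite $A\subseteq\f M$ is \emph{strong} in $\f M$, written $A\leq\f M$, if $\delta(X)\geq\delta(A)$ for all finite $X$ with $A\subseteq X\subseteq\f M$.
\end{defn}

Our rank is $c$ times that of \cite{DG2}, so a value $k$ here is $k/c$ there. Strong sets are always finite in this paper. If $B\cap C=A$, the \emph{free join} $B\oplus_A C$ is the structure on $BC$ whose edges are those of $B$ and those of $C$. For finite subsets $X,Y$ of a structure, let $e(X,Y)\geq 0$ be the total weight of the edges of $XY$ that lie in neither $X$ nor $Y$. Counting points and edges gives
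\begin{equation}\label{eq:sub}
\delta(XY)=\delta(X)+\delta(Y)-\delta(X\cap Y)-e(X,Y).
\end{equation}

\begin{fact}\label{fact:strong}
Let $A,B,C$ be finite.
\begin{enumerate}
\item A subset $A$ of $\f M$ is strong if and only if $\delta(X)\geq\delta(X\cap A)$ for all finite $X\subseteq\f M$.
\item The relation $\leq$ is transitive, and an intersection of strong sets is strong. If $A\leq\f M$ and $\f N\subseteq\f M$, then $A\cap\f N\leq\f N$.
\item If $A\leq\f M$, $A\subseteq B\subseteq\f M$ and $\delta(B)=\delta(A)$, then $B\leq\f M$.
\item If $A\leq B$ and $A\subseteq C\in\K$, then $C\leq B\oplus_AC\in\K$.
\item Being a strong copy of $A$ is expressed by a set of universal formulas. In particular it passes up and down elementary extensions.
\end{enumerate}
\end{fact}

\begin{proof}
For (1), combine \eqref{eq:sub} with $\delta(XA)\geq\delta(A)$; the converse is trivial. Part (2) follows from (1), and (3) from the definition. In (4), any $X\supseteq C$ has $\delta(X)-\delta(C)=\delta(X\cap B)-\delta(A)\geq0$. So $C$ is strong, and the join is in $\K$ by (1). For (5), forbid each finite extension of $A$ of smaller rank.
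\end{proof}

\begin{defn}
The axioms of $\T$ say that the relations are symmetric and irreflexive, that no finite structure of negative rank embeds, and that whenever $A\leq B\in\K$, each embedding of $A$ extends to an embedding of $B$.
\end{defn}

\subsection{Closures and the function $d$}

Work in a model of $\T$. For finite $X$, let $d(X)$ be the least rank of a finite superset of $X$. A superset attaining this minimum is strong. Hence there is a smallest strong set $\icl(X)$ containing $X$, and its rank is $d(X)$. Neither $\icl$ nor $d$ changes in an elementary extension.

The function $d$ is monotone, and it is submodular by \eqref{eq:sub} applied to closures. So $d(Y/X):=d(XY)-d(X)$ is a non-negative integer that cannot increase as $X$ grows. Also $d(Y/X)=d(Y/\icl(X))$. For infinite $X$, let $d(Y/X)$ be the common value of $d(Y/X_0)$ for all sufficiently large finite $X_0\subseteq X$. For finite $Y,Z$ and any $X$ we then have
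\begin{equation}\label{eq:add}
d(YZ/X)=d(Y/XZ)+d(Z/X).
\end{equation}
Using this in both orders, we get
\begin{equation}\label{eq:zero}
d(Z/X)=0\quad\Longrightarrow\quad d(Y/XZ)=d(YZ/X)=d(Y/X).
\end{equation}

\section{Essential minimal pairs from a circle}\label{sec:pairs}

The aim of this section is to lower the rank of a finite structure while keeping its strong subsets of small rank strong. Conditions (1) and (2) below are those of an essential minimal pair in \cite{DG1}.

\begin{lemma}\label{lem:circle}
Let $B$ be a finite structure whose size is at least $c$ and at least every arity in $L$. There is a finite $D\supseteq B$ such that
\begin{enumerate}
\item $\delta(D)=\delta(B)-1$;
\item $\delta(X)\geq\delta(X\cap B)$ for every $X\subsetneq D$;
\item $\delta(X)>0$ for every non-empty $X\subseteq D\setminus B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R\in L$ have the largest weight $w$, and put $s=c-w\geq 1$. The weights generate the finite group $\mathbb Z/s\mathbb Z$, so some sum of weights is congruent to $1$ modulo $s$. Appending $s$ copies of $w$ as often as necessary, we find $E_1,\dots,E_m\in L$ with
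\[w_{E_1}+\dots+w_{E_m}=ns+1,\qquad m\geq|B|,\quad n\geq3.\]
Arrange $ns+1$ cells in a circle. Cut the circle in two ways, going clockwise from the same cell: into $n$ \emph{sectors}, each of $s$ cells except for one of $s+1$, and into $m$ \emph{blocks}, of lengths $w_{E_1},\dots,w_{E_m}$. Say that a block \emph{belongs} to the sector containing its first cell. Then
\begin{equation}\label{eq:run}
\text{the blocks belonging to $\ell$ consecutive sectors have total length at most $\ell s+w$.}
\end{equation}
Indeed, these blocks are disjoint, and they are covered by the at most $\ell s+1$ cells of the sectors together with the next $w-1$ cells.

Index the points $b_j$ of $B$ modulo $|B|$. Form $D$ by adding a point $v_i$ for each sector $i\in\mathbb Z/n\mathbb Z$, and two kinds of edges:
\begin{itemize}
\item for each $i$, a \emph{link}: an $R$-edge made of $v_i$, $v_{i+1}$ and any $\mathrm{ar}(R)-2$ points of $B$;
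\item for each block $j$, a \emph{spoke}: the $E_j$-edge $\{v_i,b_j,\dots,b_{j+\mathrm{ar}(E_j)-2}\}$, where $j$ belongs to sector $i$.
\end{itemize}
The links are distinct because $n\geq3$. The spokes at $v_i$ are distinct because they come from at most $s+1\leq|B|$ consecutive values of $j$, which give different proper cyclic intervals of $B$. The new edges therefore have total weight $nw+ns+1=nc+1$, proving (1).

For (2) we must show that the new edges inside $X$ weigh at most $c|X\setminus B|$. Suppose $X$ omits some $v_i$, and split $X\setminus B$ into maximal runs of cyclically consecutive points. Inside $X$, a run of $\ell$ points meets at most $\ell-1$ links. By \eqref{eq:run}, the new edges it meets weigh at most $(\ell-1)w+\ell s+w=\ell c$, as required. If instead $X$ contains every $v_i$, then it omits a point of $B$. That point lies on a spoke, since $m\geq|B|$, so the new edges inside $X$ weigh at most $nc$.

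Finally, a set $X\subseteq D\setminus B$ contains no spoke and at most $|X|$ links, so $\delta(X)\geq s|X|$.
\end{proof}

\begin{lemma}\label{lem:trunc}
Let $B\in\K$ and $k,n<\omega$. There is $D\in\K$ containing $B$, with $\delta(D)=k$, such that
\begin{enumerate}
\item if $A\leq B$ and $\delta(A)\leq k$, then $A\leq D$;
\item if $X\subseteq D$ and $|X|\leq n$, then $\delta(X)\geq\delta(X\cap B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Add isolated points to $B$ to get $D_0$ of rank at least $k$, with more than $n$ points, and large enough for Lemma \ref{lem:circle}. Apply that lemma until the rank is $k$, obtaining $D_0\subseteq\dots\subseteq D_h=D$. Let $X\subseteq D$. We have $\delta(X\cap D_0)\geq\delta(X\cap B)$. Moreover $\delta(X\cap D_{i+1})\geq\delta(X\cap D_i)$ unless $X\supseteq D_{i+1}$, in which case $|X|>n$ and $\delta(X\cap D_{i+1})\geq k$. This proves (2). It also gives $\delta(X)\geq\min\{\delta(X\cap B),k\}$ for all $X$, which implies (1) and $D\in\K$.
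\end{proof}

\section{The countable models of $\T$}\label{sec:models}

We first determine which finite structures embed strongly into a given model. The classification then follows by back-and-forth.

\begin{defn}
For $\f M\models\T$, let $\dim(\f M)=\sup\{\delta(A):A\leq\f M\}\leq\omega$. For $k<\omega$ let $K_k=\{A\in\K:\delta(A)=k\}$, and let $K_\omega=\K$. A structure $\f M$ is \emph{generic} for $(K_k,\leq)$ if it is the union of a chain $C_0\leq C_1\leq\cdots$ in $K_k$ and, whenever $A\leq\f M$ and $A\leq B\in K_k$, it contains a strong copy of $B$ over $A$.
\end{defn}

\begin{lemma}\label{lem:embed}
Let $A\leq\f M\models\T$ and $A\leq B\in\K$.
\begin{enumerate}
\item If $A\subseteq C\leq\f M$ and $\delta(B)\leq\delta(C)$, then $\f M$ contains a strong copy $B'$ of $B$ over $A$ with $d(B'/C)=0$.
\item If $\delta(B)\leq\dim(\f M)$, then $\f M$ contains a strong copy of $B$ over $A$.
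\end{enumerate}
\end{lemma}

\begin{proof}
(1) Both $B$ and $C$ are strong in $B\oplus_AC$. By Lemma \ref{lem:trunc} they remain strong in some $D\in\K$ of rank $\delta(C)$. The axioms embed $D$ in $\f M$ over $C$, and the image is strong by Fact \ref{fact:strong}(3). The image $B'$ of $B$ is then strong, and $d(B'C)\leq\delta(D)=d(C)$.

(2) Choose $C_0\leq\f M$ with $\delta(C_0)\geq\delta(B)$, and apply (1) to $C=\icl(AC_0)$.
\end{proof}

\begin{lemma}\label{lem:sat}
An $\omega$-saturated model $\f M$ of $\T$ has dimension $\omega$.
\end{lemma}

\begin{proof}
Let $B\in\K$ and $n<\omega$. Take $D$ from Lemma \ref{lem:trunc} with $k=0$, and embed it in $\f M$ using $\emptyset\leq D$. Having rank $0$, it is strong. So if $B\subseteq X\subseteq\f M$ and $|X|\leq n$, then $\delta(X)\geq\delta(X\cap D)\geq\delta(B)$. As $n$ was arbitrary, saturation gives a strong copy of $B$ in $\f M$. The rank of $B$ can be as large as we please.
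\end{proof}

Call an isomorphism from a strong subset of $\f M$ onto a strong subset of $\f N$ a \emph{strong map}. Between models of $\T$, the empty map is one.

\begin{lemma}\label{lem:bf}
Let $f$ be a strong map from $\f M\models\T$ to $\f N\models\T$.
\begin{enumerate}
\item If $\dim(\f M)\leq\dim(\f N)$ and $a\in\f M$, then $f$ extends to a strong map defined at $a$.
\item Whatever the dimensions, $f$ is elementary. In particular $\f M\equiv\f N$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), apply Lemma \ref{lem:embed}(2) in $\f N$ to a copy of $\icl(\mathrm{dom}(f)\cup\{a\})$. For (2), pass to $\omega$-saturated elementary extensions. Both have dimension $\omega$, so by (1) the strong maps between them form a back-and-forth system, and this system contains $f$.
\end{proof}

\begin{thm}\label{thm:models}
The theory $\T$ is consistent and complete. For each $k\leq\omega$ it has, up to isomorphism, exactly one countable model $\f M_k$ of dimension $k$, and $\f M_k$ is generic for $(K_k,\leq)$. There is an elementary embedding of $\f M_k$ into $\f M_l$ if and only if $k\leq l$, and the models may be chosen so that $\f M_0\preccurlyeq\f M_1\preccurlyeq\dots\preccurlyeq\f M_\omega$.
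\end{thm}

\begin{proof}
Let $k<\omega$. We build a chain $C_0\leq C_1\leq\cdots$ in $K_k$, which is non-empty by Lemma \ref{lem:trunc}. Given $C_i$ and a pair $A\leq B$ with $A\subseteq C_i$, obtain $C_{i+1}$ by applying that lemma to $B\oplus_AC_i$. Arrange that every pair which arises is eventually treated. The union $\f M_k$ is then a countable model of $\T$. Each $C_i$ is strong in it, and each strong set lies in some $C_i$, so $\dim(\f M_k)=k$. Completeness follows from Lemma \ref{lem:bf}(2).

If $\f M,\f N$ are countable models with $\dim(\f M)\leq\dim(\f N)$, going forth with Lemma \ref{lem:bf} produces an elementary embedding of $\f M$ into $\f N$. If the dimensions are equal, going back and forth produces an isomorphism. Conversely, elementary embeddings preserve strong sets and so cannot lower dimension. We may thus assume $\f M_0\preccurlyeq\f M_1\preccurlyeq\cdots$, and the union $\f M_\omega$ has dimension $\omega$.

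Each $\f M_k$ is the union of a $\leq$-chain in $K_k$: by construction if $k<\omega$, and by taking closures if $k=\omega$. Lemma \ref{lem:embed}(2) now shows that it is generic.
\end{proof}

\section{Regular types}\label{sec:regular}

We now work in a monster model $\MM$ of $\T$. By Lemma \ref{lem:bf}, the type of a strong set is determined by its atomic diagram. The next observation lets us recognize that diagram from $d$.

\begin{lemma}\label{lem:free}
Let $B,C\leq\MM$ and $A=B\cap C$. If $d(B/C)\geq\delta(B)-\delta(A)$, then $BC$ is strong and equals $B\oplus_AC$.
\end{lemma}

\begin{proof}
The hypothesis and \eqref{eq:sub} give $d(BC)\geq\delta(BC)+e(B,C)$. Hence $e(B,C)=0$ and $d(BC)=\delta(BC)$.
\end{proof}

\begin{thm}\label{thm:stable}
The theory $\T$ is $\omega$-stable.
\end{thm}

\begin{proof}
Let $\f M\preccurlyeq\MM$ be countable and $b\in\MM$. If $B\leq\MM$, then $B\cap\f M\leq\MM$ by Fact \ref{fact:strong}, so $\delta(B)-\delta(B\cap\f M)\geq0$. Choose a strong $B$ containing $b$ for which this difference is least, and put $A=B\cap\f M$. If $A\subseteq C\leq\f M$ and $F=\icl(BC)$, then
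\[d(B/C)=\delta(F)-\delta(C)\geq\delta(F)-\delta(F\cap\f M)\geq\delta(B)-\delta(A).\]
So $BC=B\oplus_AC\leq\MM$ for all such $C$. Thus $\tp(b/\f M)$ is determined by $A$ and the isomorphism type of $(B,b)$ over $A$, for which there are countably many possibilities.
\end{proof}

\begin{defn}
Let $A\leq\MM$. A finite structure $B\supseteq A$ is a \emph{nugget} over $A$ if $\delta(B)=\delta(A)+1$ and $\delta(X)>\delta(B)$ whenever $A\subsetneq X\subsetneq B$. Then $A\leq B$, so $B$ has strong copies in $\MM$ over $A$. The type over $A$ of an enumeration of $B\setminus A$ in such a copy is a \emph{nugget type}.
\end{defn}

These are the nugget-like types with $d(p/A)=1/c$ of \cite{DG2}. They exist over every strong $A$. To see this, start with a large edgeless set and apply Lemma \ref{lem:circle} until the rank is $1$. By parts (2) and (3) of that lemma, all non-empty subsets have positive rank at every stage. A minimal subset of rank $1$ is therefore a nugget over $\emptyset$, and its disjoint union with $A$ is a nugget over $A$.

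For the rest of the section, fix $A\leq\MM$ and a nugget type $p\in S(A)$. The letters $b,b'$ denote realizations of $p$. Recall that in a stable theory a global type invariant under $\mathrm{Aut}(\MM/A)$ does not fork over $A$, and that any two global non-forking extensions of a type over $A$ are conjugate over $A$ (see \cite{Pil2}).

\begin{thm}\label{thm:regular}
The type $p$ is stationary and regular. For small $X\supseteq A$, we have $d(b/X)=1$ if $b$ is independent from $X$ over $A$, and $d(b/X)=0$ otherwise.
\end{thm}

\begin{proof}
Note that $d(b/X)\leq d(b/A)=1$. Let $A\subseteq C\leq\MM$, suppose $d(b/C)=1$, and put $B=Ab$. Then $B\cap C$ is a proper strong subset of $B$ containing $A$, so it is $A$ by the definition of a nugget. By Lemma \ref{lem:free}, $BC=B\oplus_AC\leq\MM$, which determines $\tp(b/C)$. Conversely, a strong copy of $B\oplus_AC$ over $C$ exists, and it supplies a realization of $p$ with $d(b/C)=1$.

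So $p$ has exactly one extension to each such $C$ with $d=1$. By monotonicity these extensions are compatible. Their union is a non-algebraic global type, invariant over $A$, and hence it is the only global non-forking extension of $p$. Since $d(b/X_0)=d(b/\icl(X_0))$ for finite $X_0$, the description of independence follows.

Finally, if $d(b/X)=1$ and $d(b'/X)=0$, then $d(b/Xb')=1$ by \eqref{eq:zero}. As $X\supseteq A$ is arbitrary, $p$ is orthogonal to all its forking extensions.
\end{proof}

In the forking pregeometry on the realizations of $p$, localized at $X\supseteq A$, the closure of a finite set $I$ is therefore $\{b:d(b/XI)=0\}$. By \eqref{eq:add}, its dimension is $d(I/X)$. We next show that, as far as $d$ is concerned, any strong set can be traded for realizations of $p$.

\begin{lemma}\label{lem:trade}
Let $A\subseteq C\leq\f M\preccurlyeq\MM$ and $k=\delta(C)-\delta(A)$. Then $\f M$ contains an independent set $I$ of $k$ realizations of $p$ with $d(I/C)=d(C/AI)=0$.
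\end{lemma}

\begin{proof}
The free join over $A$ of $k$ copies of the nugget has rank $\delta(C)$, and $A$ and each of the copies are strong in it. Lemma \ref{lem:embed}(1) gives a strong copy $AI$ of this join with $d(I/C)=0$. Then $d(I/A)=k$ and $d(CI)=\delta(C)=d(AI)$.
\end{proof}

\begin{thm}\label{thm:count}
If $A\subseteq\f M\preccurlyeq\MM$, then
\[\dim(\f M)=\delta(A)+\sup\{k<\omega:\f M\text{ contains $k$ independent realizations of }p\}.\]
Taking $A=\emptyset$, one regular type determines the dimension of every model.
\end{thm}

\begin{proof}
The dimension is the supremum of the ranks of strong sets containing $A$, so Lemma \ref{lem:trade} gives $\leq$. If $I$ consists of $k$ independent realizations in $\f M$, then $\icl(AI)$ has rank $\delta(A)+k$, which gives $\geq$.
\end{proof}

In a modular pregeometry, two finite sets whose dimensions add up to more than the dimension of their union have closures that meet in positive dimension. Local modularity of $p$ means modularity after localizing at a realization. We rule out every localization.

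\begin{thm}\label{thm:nonmod}
For no small $X\supseteq A$ is the pregeometry of $p$ localized at $X$ modular. In particular, $p$ is not locally modular.
\end{thm}

\begin{proof}
Let $G$ consist of the $r$ points of a single edge of weight $w$, with no other edges, and partition it into non-empty sets $U$ and $V$. As $w<c$, the rank is strictly increasing on subsets of $G$, so all of them are strong in $G$.

Let $C$ range over the sets $\icl(X_0)$ with $X_0$ finite and $A\subseteq X_0\subseteq X$. Place $G$ in $\MM$ so that $CG=C\oplus_\emptyset G\leq\MM$ for every $C$. This is possible by compactness: Lemma \ref{lem:embed} handles any one $C$, and a copy of $G$ that works for $C$ works for the smaller ones. The sets $CU$ and $CV$ are then strong too, so
\[d(U/X)=c|U|,\qquad d(V/X)=c|V|,\qquad d(G/X)=cr-w.\]
Apply Lemma \ref{lem:trade} to $AU$ and $AV$, obtaining $I$ and $J$. By \eqref{eq:zero}, we may interchange $I$ with $U$, and $J$ with $V$, when computing $d$ over $X$. Hence $d(IJ/X)<d(I/X)+d(J/X)$.

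If the pregeometry were modular, some $b$ would satisfy $d(b/X)=1$ and $d(b/XU)=d(b/XV)=0$. Choose $C$ so large that these equations hold with $C$ in place of $X$. The sets $U'=\icl(CUb)$ and $V'=\icl(CVb)$ then have ranks $\delta(C)+c|U|$ and $\delta(C)+c|V|$. Both ranks are less than that of the strong set $CG$, so neither set contains $G$. Thus $e(U',V')\geq w$. Also $\delta(U'\cap V')\geq d(Cb)=\delta(C)+1$. Now \eqref{eq:sub} gives
\[\delta(U'V')\leq\bigl(2\delta(C)+cr\bigr)-\bigl(\delta(C)+1\bigr)-w=\delta(CG)-1.\]
This is impossible, since $CG$ is strong and contained in $U'V'$.
\end{proof}

\begin{remark}
In Lemma \ref{lem:trade}, each of the $k$ independent members of $I$ forks with $C$ over $A$. So $\tp(C/A)$ is non-orthogonal to $p$ if $k\geq1$. If $k\geq2$, it has weight at least $2$ and is not regular. Compare Theorems 5.12 and 5.15 of \cite{DG2}.
\end{remark}

\section{Pseudofinite $\omega$-stable theories with non-locally modular regular types}\label{sec:psf}

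It remains to find finite models of the axioms. Put $t=2^n$. Let $\f H_n$ be the random structure whose universe consists of $n^2$ disjoint \emph{boxes} of $t^c$ points each, and in which each possible $E$-edge is present independently with probability $t^{-w_E}$.

\begin{lemma}\label{lem:random}
Each axiom of $\T$ holds in $\f H_n$ with probability tending to $1$.
\end{lemma}

\begin{proof}
If $\delta(X)<0$, the expected number of embeddings of $X$ is at most $n^{2|X|}t^{\delta(X)}\leq n^{2|X|}2^{-n}$, which tends to $0$.

Now let $A\leq B\in\K$ with $B\setminus A=\{y_1,\dots,y_m\}$, $m\geq1$. Fix an injection $f$ of $A$ into the universe, and a list of $m$ different boxes that miss $f(A)$. A \emph{candidate} is an extension of $f$ to $B$ that sends each $y_i$ into the $i$th box. It is \emph{good} if it preserves all relations and their negations on the subsets of $B$ not contained in $A$. If $f$ is an embedding, then so is any good candidate. Let $Z$ count the good candidates.

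For $A\subseteq Y\subseteq B$, let $W(Y)$ be the total weight of the edges of $Y$ not contained in $A$, and put
\[\Delta(Y)=c|Y\setminus A|-W(Y)=\delta(Y)-\delta(A)\geq0.\]
Each of the $t^{cm}$ candidates is good with probability $(1-o(1))t^{-W(B)}$, so $\mathbb E Z=(1-o(1))t^{\Delta(B)}$. At most $t^{2cm-c|Y\setminus A|}$ ordered pairs of candidates agree exactly on $Y$. For both members of such a pair to be good, distinct edges of total weight $2W(B)-W(Y)$ must be present. Therefore
\[\mathbb E Z^2\leq\sum_{A\subseteq Y\subseteq B}t^{2\Delta(B)-\Delta(Y)}\leq2^m\,t^{2\Delta(B)}.\]
By the Cauchy-Schwarz inequality, $\Pr(Z>0)\geq(\mathbb EZ)^2/\mathbb EZ^2\geq2^{-m-1}$ for large $n$, uniformly in $f$ and the list.

From the boxes missing $f(A)$ we can form $\lfloor(n^2-|A|)/m\rfloor$ disjoint lists. Their events $Z>0$ depend on disjoint sets of possible edges, so they are independent. Summing over $f$, the probability that some embedding of $A$ fails to extend is at most
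\[\bigl(n^22^{cn}\bigr)^{|A|}\bigl(1-2^{-m-1}\bigr)^{\lfloor(n^2-|A|)/m\rfloor},\]
which tends to $0$.
\end{proof}

\begin{thm}
For every $L$ and $\overline\alpha$ as above, $\T$ is a complete, pseudofinite, $\omega$-stable theory with a regular type that is not locally modular.
\end{thm}

\begin{proof}
By Theorem \ref{thm:models}, $\T$ is complete. Any of its consequences follows from finitely many axioms, and so has a finite model by Lemma \ref{lem:random}. The theory is $\omega$-stable by Theorem \ref{thm:stable}. Nugget types exist, and by Theorems \ref{thm:regular} and \ref{thm:nonmod} they are regular and not locally modular.
\end{proof}

\end{document}
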